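\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bK}{{\mathbf K}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp a priori estimates for the fourth order cubic NLS]
{Sharp a priori estimates for the fourth order cubic nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

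\begin{abstract}
We prove that smooth solutions of
\[
i\partial_tu+\partial_x^4u=\pm|u|^2u,\qquad (t,x)\in\R\times\R,
\]
obey an a priori bound in $H^s(\R)$ for $-\frac76\le s<-\frac12$. The bound holds for both signs, for data of any size, and on every bounded time interval. Seong had obtained a short time bound for $s>-\frac34$. The new range is optimal, since Choffrut and Pocovnicu proved norm inflation for $s<-\frac76$. We deduce the existence of global weak solutions in the same range; their uniqueness remains open. The proof uses the density-flux and interaction Morawetz method of Ifrim and Tataru, run on all frequency scales at once, together with an implicit normal form.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{4NLS}\tag{4NLS}
\begin{cases}
i\partial_tu+\partial_x^4u=\mu|u|^2u,\quad (t,x)\in\R\times\R,\\
u(0)=u_0\in H^s(\R),
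\end{cases}
\end{equation}
where $\mu=1$ (focusing) or $\mu=-1$ (defocusing). The flow conserves the mass and the Hamiltonian,
\[
\int|u|^2\,dx\qquad\text{and}\qquad \frac12\int|\partial_x^2u|^2\,dx-\frac\mu4\int|u|^4\,dx .
\]
For either sign these control the $H^2$ norm. Hence each $u_0\in H^\infty$ has a unique solution in $C(\R;H^\infty)$, which we call a \emph{smooth solution}. The scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto N_0^{-2}u(N_0^{-4}t,N_0^{-1}x)
\end{equation}
preserves the equation and the $\dot H^{-3/2}$ norm.

Seong \cite{S1} proved that \eqref{4NLS} is globally well-posed for $s\ge-\frac12$, and that the solution map is not uniformly continuous just below this index. In \cite{S2} he obtained a short time a priori bound, and weak solutions, for $-\frac34<s<-\frac12$. That proof uses function spaces on frequency dependent time intervals, following the work of Koch--Tataru \cite{KT} and Christ--Colliander--Tao \cite{CCT} on the cubic NLS. The cubic NLS has since been solved in all subcritical Sobolev spaces \cite{HKV}, but by means of complete integrability, which is not available here.

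In the other direction, Choffrut and Pocovnicu \cite[Theorem 1.5]{CP} proved norm inflation above the scaling index. If $s<-\frac76$, then for either sign and every $\epsilon>0$ there are a smooth solution and a time $0<t<\epsilon$ with
\begin{equation}\label{inflation}
\|u(0)\|_{H^s}<\epsilon,\qquad \|u(t)\|_{H^s}>\epsilon^{-1}.
\end{equation}
The resulting gap $-\frac76\le s<-\frac12$ is pointed out, for general fractional dispersion, by Brun--Li--Liu--Zine \cite{BLLZ}. We prove an a priori bound in the whole gap.

\begin{theorem}[A priori estimate]\label{thm:main}
Let $-\frac76\le s<-\frac12$ and $\mu=\pm1$. Let $u$ be a smooth solution of \eqref{4NLS}, and put $r_0=\|u_0\|_{H^{-7/6}}$. Then for every $T>0$,
\begin{equation}\label{main}
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C_s\bigl(1+r_0^3+T^{3/2}r_0^{21}\bigr)^{|s|}\,\|u_0\|_{H^s}.
\end{equation}
\end{theorem}

By \eqref{inflation}, the index $-\frac76$ cannot be lowered, even for small data and short times.

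\begin{corollary}[Global weak solutions]\label{cor:weak}
Let $-\frac76\le s<-\frac12$ and $u_0\in H^s$. There is $u\in C(\R;H^s)$ with $u(0)=u_0$ which satisfies \eqref{main} and solves \eqref{4NLS} in the sense that
\[
i\partial_tu+\partial_x^4u=\mu\lim_{N\to\infty}|P_{\le N}u|^2P_{\le N}u\qquad\text{in }\mathcal D'(\R^2),
\]
where $N$ runs over the dyadic numbers. It is a weak limit of smooth solutions.
\end{corollary}

\begin{remark}
Defining the nonlinearity as a limit of frequency truncations follows Christ \cite{C}. We do not prove uniqueness or continuous dependence, so well-posedness for $-\frac76\le s<-\frac12$ remains open.
\end{remark}

The method of \cite{S2} loses derivatives when the short time intervals are summed. We avoid this summation by using the framework of Ifrim and Tataru \cite{IT1,IT2,IT4}. There the frequency localized mass is corrected as in the $I$-method \cite{CKSTT1}, but at the level of densities and fluxes. Bilinear $L^2_{t,x}$ bounds over long times then follow from interaction Morawetz identities \cite{CKSTT2,PV}. Two difficulties have to be overcome.

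The first is the self-interaction of nearby frequencies. In the focusing case it has the wrong sign in the Morawetz identity. For Schr\"odinger dispersion and $L^2$ data of size $\eps$, the time scale reached in \cite{IT2} is $\eps^{-8}$, which here would correspond to $s=-1$. We reach the time scale $\eps^{-14}$. To do so we use Morawetz identities only between separated frequency intervals, but for intervals of every width, and we add a sextic correction to the densities. The error at one width is then controlled, with a gain, by the bilinear bounds at the other widths. The sign of $\mu$ plays no role.

The second difficulty is the high$\times$high$\times$high$\to$low interaction, which causes \eqref{inflation}. We remove it by an implicit change of unknown $u=w+Z(w,w,w)$. An implicit normal form was used for this purpose by Ifrim--Martinez--Tataru \cite{IMT}, for defocusing equations with second order dispersion, and we measure the remaining source term as they do. In our case one cubic term suffices. The index $-\frac76$ comes from the bound $Z:(H^{-7/6})^3\to L^1$.

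\textbf{Organization of paper.} Section \ref{sec:spaces} introduces the norms and the bootstrap hypotheses, and Section \ref{sec:bilinear} draws multilinear estimates from them. Section \ref{sec:trilinear} constructs the normal form and estimates the source term. Section \ref{sec:energy} proves the density-flux identities and improves the bootstrap hypotheses. Theorem \ref{thm:main} and Corollary \ref{cor:weak} are proved in Section \ref{sec:proof}.

\begin{remark}
The following heuristic explains the exponents; it is not used in the proofs. For a wave of mass $m$ at frequency $N\ge1$, the nonlinearity competes with dispersion on frequency intervals of width $\kappa=m/N^2$ and on time intervals of length $(\kappa N)^{-2}$. For $m=N^{-2s}$ this is the time scale $N^{4s+2}$ of \cite{S2}. During such a time, self-interactions change the corrected mass of a frequency interval of width $\lambda$ by a fraction $(\kappa/\lambda)^5$. For $\lambda=N$ the total relative change up to time $T$ is $Tm^7N^{-17}$. This is at most $T\eps^{14}$ if $m\le\eps^2N^{7/3}$.
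\end{remark}

\textbf{Notation.} We write $\cL=i\partial_t+\partial_x^4$ and $D=-i\partial_x$. Fix an even smooth $\varphi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$ let $P_{\le N}=\varphi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ if $N\ge2$. We put $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$. For $\xi\in\R^{2n}$ let
\[
\zeta(\xi)=\xi_1-\xi_2+\dots-\xi_{2n},\qquad \diam\xi=\max_{i,j}|\xi_i-\xi_j|.
\]
The letter $C$ denotes absolute constants, and $c_0$ denotes sufficiently small fixed constants.

\section{Function spaces}\label{sec:spaces}

We write $\|\cdot\|_p$ for the norm of $L^p([0,T]\times\R)$, and
\[
\|f_1,\dots,f_n\|_p=\sup_{y\in\R^n}\Bigl\|\prod_jf_j(t,x-y_j)\Bigr\|_p .
\]
An operator $\cM$ has \emph{size} at most $S$ if
\[
\cM(f_1,\dots,f_n)(x)=\int f_1(x-y_1)\overline{f_2(x-y_2)}f_3(x-y_3)\cdots\,d\mathfrak m(y)
\]
for a measure $\mathfrak m$ of total variation at most $S$. In that case $\|\cM(f_1,\dots,f_n)\|_p\le S\|f_1,\dots,f_n\|_p$. Its symbol is $\int e^{-i(y_1\xi_1-y_2\xi_2+\cdots)}d\mathfrak m(y)$, where $\xi_j$ is the frequency of $f_j$. Sizes are submultiplicative under compositions and products. A symbol has size $O(1)$ if, in some linear coordinates, it is supported in a box with sides $\ell_i$ and its derivatives $\partial^\alpha$ are $O(\ell^{-\alpha})$.

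We use frequency envelopes in the sense of Tao \cite{T}.

\begin{definition}
An \emph{$\eps$-envelope} is a sequence $(a_N)$, indexed by dyadic $N\ge1$, such that
\[
a_1\ge\eps,\qquad 2^{1/2}a_N\le a_{2N}\le2^{5/4}a_N,\qquad \|N^{-7/6}a_N\|_{\ell^2}\le C\eps .
\]
For real $N>0$ we set $a_N=a_{N'}$, where $N'$ is the least dyadic number $\ge\max(1,N)$.
\end{definition}

For $N\ge1$ we have $\eps N^{1/2}\le a_N\le C\eps N^{7/6}$ and $\sum_{M\le N}a_M\le Ca_N$. If $0\ne f\in H^s$ with $-\frac76\le s<-\frac12$, and $\eps=\|f\|_{H^{-7/6}}$, then by Young's inequality
\begin{equation}\label{envelope}
a_N=\eps N^{1/2}+\sum_K\min\bigl\{(N/K)^{1/2},(N/K)^{5/4}\bigr\}\|f_K\|_{L^2_x}
\end{equation}
is an $\eps$-envelope with $\|f_N\|_{L^2_x}\le a_N$ and $\|N^sa_N\|_{\ell^2}\le C_s\|f\|_{H^s}$.

Given an $\eps$-envelope, define for $\lambda,N>0$
\[
\kappa_N=\frac{a_N^2}{N^2},\qquad \beta(\lambda,N)=\Bigl(\frac N\lambda\Bigr)^5\max(1,N^{-17}),\qquad
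B(\lambda,N)=\frac{\kappa_N}{\lambda}\,a_N^2\,\beta(\lambda,N).
\]
These change by bounded factors when $\lambda$ or $N$ is doubled.

Fix an even smooth $\chi\ge0$, supported in $[-\frac23,\frac23]$, with $\sum_k\chi(\cdot-k)=1$. Thus $\chi=1$ on $[-\frac13,\frac13]$. A \emph{tile} is a pair $I=(\lambda,k)=(\lambda_I,k_I)\in2^\Z\times\Z$. We call $\lambda$ its width, and put
\[
\xi_I=\lambda k,\qquad N_I=\lambda(1+|k|),\qquad \tilde P_I=\varphi\Bigl(\frac{D-\xi_I}{2\lambda}\Bigr),
\]
\[
w_I=\chi\Bigl(\frac{D-\xi_I}\lambda\Bigr)w,\qquad g_I=\tilde P_Iw,\qquad v_I=\varphi\Bigl(\frac{D-\xi_I}{64\lambda}\Bigr)w .
\]
The tile is \emph{admissible} if $\lambda\le1$ or $|k|\ge60$.

\begin{definition}
For $w\in C([0,T];H^\infty)$, let $\Gamma_w(T)$ be the least $\Gamma$ such that
\begin{align}
\|w_N\|_{L^\infty_tL^2_x}&\le\Gamma a_N &&(N\ge1),\label{H1}\\
\|w_N,w_K\|_2&\le\Gamma a_Na_KK^{-3/2}&&(K\ge8N\ge8),\label{H2}\\
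\sum_{I,J}\|w_I,w_J\|_2^2&\le\Gamma^2B(\lambda,N)&&(\lambda,N\in2^\Z,\ \lambda\le N).\label{H3}
\end{align}
The sum is over tiles of width $\lambda$ with $N\le N_I<2N$ and $16\le|k_I-k_J|\le64$. If $\lambda>1$, the pairs with $k_Ik_J=0$ are omitted.
\end{definition}

The function $\Gamma_w$ is finite and continuous. Indeed, $a_N^{-1}\|w_N(t)\|_{L^2_x}\to0$ uniformly in $t$. Also, by Bernstein's inequality and the smoothness of $w$, the squares of the best constants in \eqref{H2} and \eqref{H3} are Lipschitz in $T$, uniformly in all the frequency parameters, and they vanish at $T=0$.

In Sections \ref{sec:bilinear}--\ref{sec:energy} we fix an $\eps$-envelope and assume that
\begin{equation}\label{standing}
\eps\le\delta\le1,\qquad T\le\delta^7\eps^{-14},\qquad \Gamma_w(T)\le\Gamma .
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ may depend on $\Gamma$, but not on $\delta$, $\eps$ or $T$. The number $\delta$ will be chosen last. Since $14\cdot\frac76<17$, we have
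\begin{equation}\label{time}
\frac{T\lambda a_N^4}{B(\lambda,N)}=\Bigl(\frac\lambda{\kappa_N}\Bigr)^7Ta_N^{14}\min(1,N^{-17})\le C\Bigl(\frac{\delta\lambda}{\kappa_N}\Bigr)^7 .
\end{equation}
The restriction on $T$ is used only through \eqref{time}.

\section{Bilinear and multilinear estimates}\label{sec:bilinear}

\begin{lemma}\label{lem:pairs}
\textup{(a)} For each fixed $C_1$ we have $\sum\|w_I,w_J\|_2^2\lesssim B(\lambda,N)$, where the sum is over all tiles of width $\lambda$ with $N_I\approx N$ and $16\le|k_I-k_J|\le C_1$.

\textup{(b)} Let $M\le K$, and let $P,P'$ be multipliers of size $O(1)$. If the supports of the symbols of $PP_M$ and $P'P_K$ are at distance $\gtrsim K$, then
\[
\|Pw_M,P'w_K\|_2\lesssim a_Ma_KK^{-3/2}.
\]
\end{lemma}

\begin{proof}
(a) First consider the pairs omitted in \eqref{H3}, say with $k_I=0$ and $\lambda>1$. There are $O(1)$ of them, and $N\approx\lambda$. Here $w_I$ involves only the $w_M$ with $M\le\lambda$, and $w_J$ only the $w_K$ with $8\lambda\le K\lesssim\lambda$. So \eqref{H2} gives the bound.

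If $|k_I-k_J|>64$, choose $i\ge1$ with $24\le2^{-i}|k_I-k_J|<48$. Then $w_I=\chi(D/\lambda-k_I)\sum w_{I'}$, where $I'$ has width $2^i\lambda$ and $|k_{I'}-2^{-i}k_I|\le1$. The same holds for $J$. The pairs $(I',J')$ satisfy $16\le|k_{I'}-k_{J'}|\le64$, and each arises $O(1)$ times.

(b) If $K\ge8M$, use \eqref{H2}. Otherwise cut both factors into $O(1)$ tiles of width $c_0K$ and use (a), noting that $B(c_0K,K)\approx a_K^4K^{-3}$.
\end{proof}

We call a $2n$-linear operator \emph{$d$-transversal} if
\[
\diam\xi\approx d\qquad\text{and}\qquad|\zeta(\xi)|\le\tfrac13\diam\xi
\]
on the support of its symbol.

\begin{lemma}\label{lem:multi}
Let $n\in\{2,3,4\}$.

\textup{(a)} Let $K_1^*\ge K_2^*\ge\cdots$ be the rearrangement of $K_1,\dots,K_{2n}$. If $\cM$ has size $O(1)$ and $\cM(P_{K_1}\cdot,\dots,P_{K_{2n}}\cdot)$ is $K_1^*$-transversal, then
\[
\|\cM(w_{K_1},\dots,w_{K_{2n}})\|_1\lesssim(K_1^*)^{-3}(K_3^*)^{n-2}\prod_ja_{K_j}.
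\]

\textup{(b)} Let $\cM_i$ be $d$-transversal $2n$-linear operators of size $O(1)$. Suppose that on the support of the symbol of $\cM_i$ we have $\max_j|\xi_j|\approx N$, and all $\xi_j$ lie in an interval $U_i$ of length $\approx d$. If no point lies in more than $m$ of the $U_i$, then
\[
\sum_i\|\cM_i(w,\dots,w)\|_1\lesssim m\,(da_N^2)^{n-2}B(d,N)\min\bigl\{1,(\delta d/\kappa_N)^7\bigr\}.
\]
\end{lemma}

\begin{proof}
In (a) put $d=K_1^*$. In both parts, cut every factor into tiles of width $\approx c_0d$. For a tuple $\mathbf k$ of tile indices that contributes, transversality gives $200\le\diam\mathbf k\lesssim1$ and $|\zeta(\mathbf k)|\le\frac12\diam\mathbf k$. Order its entries as $k^{(1)}\le\dots\le k^{(2n)}$. The signs in $\zeta$ add up to zero, so
\[
|\zeta(\mathbf k)|\ge\diam\mathbf k-(2n-2)\bigl(k^{(2n-1)}-k^{(1)}\bigr).
\]
Hence $k^{(2n-1)}-k^{(1)}\ge16$, and in the same way $k^{(2n)}-k^{(2)}\ge16$. We estimate these two disjoint pairs in $L^2_{t,x}$, and the other factors in $L^\infty_{t,x}$ by \eqref{H1} and Bernstein's inequality.

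In (a) there are $O(1)$ tuples. Each of the two pairs contains a factor with $K_j\approx K_1^*$, so the other factors have $K_j\lesssim K_3^*$. Lemma \ref{lem:pairs}(b) gives the result.

In (b) each tuple contributes to $O(m)$ operators, and each pair of tiles lies in $O(1)$ tuples. The Cauchy--Schwarz inequality and Lemma \ref{lem:pairs}(a) give the bound $m(da_N^2)^{n-2}B(d,N)$. Alternatively, project every factor to $U_i$, and at each time estimate two factors in $L^2_x$ and the rest in $L^\infty_x$. This gives $mTa_N^2(da_N^2)^{n-1}$, and \eqref{time} completes the proof.
\end{proof}

\section{Trilinear estimate}\label{sec:trilinear}

For a dyadic triple $\bK=(K_1,K_2,K_3)$ we always write $M=\min K_j$ and $K=\max K_j$. Put $\Pi_\bK=P_{\le2^{-13}M}$ if $M\ge2^{13}$, and $\Pi_\bK=0$ otherwise. We split $|w|^2w=\sum_\bK(\mathcal N_\bK+\cR_\bK)$, where
\[
\mathcal N_\bK=\Pi_\bK(w_{K_1}\overline{w_{K_2}}w_{K_3}),\qquad \cR_\bK=(1-\Pi_\bK)(w_{K_1}\overline{w_{K_2}}w_{K_3}),
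\]
and we write $\cR=\sum_\bK\cR_\bK$. For $\xi=\xi_1-\xi_2+\xi_3$ there is the well known factorization (see \cite{S2})
\begin{equation}\label{factor}
\xi^4-\xi_1^4+\xi_2^4-\xi_3^4=(\xi_1-\xi)(\xi_3-\xi)\bigl(\xi_1^2+\xi_2^2+\xi_3^2+\xi^2+2(\xi_1+\xi_3)^2\bigr).
\end{equation}
Let $Z_\bK$ be the trilinear operator whose symbol is that of $\mu\mathcal N_\bK$ divided by \eqref{factor}, and let $Z=\sum_\bK Z_\bK$. If $Z_\bK\ne0$, then the two largest $K_j$ are comparable. Regard $\xi$ as an independent variable on the right of \eqref{factor}. For $|\xi_j|\approx K_j$ and $|\xi|\ll M$, the reciprocal is smooth on the scales $K_1,K_2,K_3,M$, with magnitude $(K_1K_3K^2)^{-1}\lesssim M^{-1}K^{-3}$. Therefore
\begin{equation}\label{Zrep}
Z_\bK(f_1,f_2,f_3)=M^{-1}K^{-3}\,\Pi_\bK\cM_\bK(P_{K_1}f_1,P_{K_2}f_2,P_{K_3}f_3),
\end{equation}
where $\cM_\bK$ has size at most $C$. Because of $\Pi_\bK$, we may apply $P_{\le4M}$ to the product of the two highest factors in \eqref{Zrep}. By Bernstein's inequality,
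\begin{equation}\label{bern}
\|P_{\le4M}(ff')\|_{L^p_x}\le CM^{1-1/p}\|f\|_{L^2_x}\|f'\|_{L^2_x}.
\end{equation}
With $p=2$ this gives
\begin{equation}\label{ZK}
\|Z_\bK(f_1,f_2,f_3)\|_{L^1_x}\le CM^{-1/2}K^{-3}\prod_j\|P_{K_j}f_j\|_{L^2_x}.
\end{equation}
Since $M^{-1/2}K^{-3}\approx(M/K)^{2/3}\prod_jK_j^{-7/6}$, we can sum to obtain
\begin{equation}\label{ZL1}
\|Z(f_1,f_2,f_3)\|_{L^1_x}\le C\prod_j\|f_j\|_{H^{-7/6}}.
\end{equation}

\begin{lemma}\label{lem:nf}
There is an absolute $\eps_1>0$ with the following property. If $u$ is a smooth solution and $\|u(t)\|_{H^{-7/6}}\le\eps_1$ on $[0,T]$, then there is a unique $w$ with
\[
u=w+Z(w,w,w),\qquad\|w(t)\|_{H^{-7/6}}\le2\|u(t)\|_{H^{-7/6}} .
\]
Moreover $w\in C^1([0,T];H^\infty)$.
\end{lemma}

\begin{proof}
Since $L^1\subset H^{-1}$, the bound \eqref{ZL1} and the inverse function theorem give $w\in C^1_tH^{-7/6}\cap C_tH^{-1}$. By \eqref{ZK} and Bernstein's inequality, $Z$ maps $(H^\sigma)^3$ to $H^{\sigma+1/2}$ for $\sigma\ge-1$. Hence $w\in C_tH^\infty$. Also by \eqref{ZK}, $Z$ takes values in $H^\infty$ when two arguments are in $H^\infty$ and the third is in $H^{-7/6}$. Differentiating the relation in time, we get $\partial_tw\in C_tH^\infty$.
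\end{proof}

From now on $u$ and $w$ are as in Lemma \ref{lem:nf}, and \eqref{standing} holds. Put $z_\bK=Z_\bK(w,w,w)$, $z=\sum z_\bK$, and
\[
E_\bK(f)=Z_\bK(f,w,w)-Z_\bK(w,f,w)+Z_\bK(w,w,f).
\]
By the choice of the symbol of $Z_\bK$,
\begin{equation}\label{zeq}
\cL z_\bK=\mu\mathcal N_\bK+E_\bK(\cL w).
\end{equation}
Consequently
\begin{equation}\label{weq}
\cL w=\mu\cR+\mu G-E,\qquad G=|u|^2u-|w|^2w,\qquad E=\sum_\bK E_\bK(\cL w).
\end{equation}
The main result of this section says that, near a tile, only the self-interaction of $v_I$ matters. Define
\[
F_I=\tilde P_I\bigl(\cL w-\mu|v_I|^2v_I\bigr).
\]

\begin{prop}[Trilinear estimate]\label{prop:tri}
If $\kappa_N\lesssim\delta\lambda$, then
\[
\sum_I\|F_I,g_I\|_1\lesssim\delta\,a_N^2\,\beta(\lambda,N),
\]
where the sum is over the admissible tiles of width $\lambda$ with $N_I\approx N$.
\end{prop}

We first estimate $z$.

\begin{lemma}\label{lem:z}
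We have $\|z_\bK\|_2\lesssim\eps^3M^{1/6}K^{-5/3}$ and $\sum_\bK\|z_\bK\|_4\lesssim\eps^3$. For dyadic $L\ge1$,
\[
\sum_\bK\|z_\bK,w_L\|_2\lesssim\eps^3a_LL^{-1}\lesssim\eps^4L^{1/6}.
\]
\end{lemma}

\begin{proof}
In $z_\bK$ we have $|\xi_1-\xi_2|\approx K_3$ and $|\xi_3-\xi_2|\approx K_1$, and one of these is $\approx K$. Cut the corresponding pair of factors into tiles of width $c_0K$, apply Lemma \ref{lem:pairs}(b), and estimate the third factor in $L^\infty$. This gives $\|z_\bK\|_2\lesssim M^{-1}K^{-4}a_Ma_K^2$, which is the first claim.

By \eqref{bern} with $p=\infty$, the function $|z_\bK|$ is bounded by $O(\eps^2K^{-2/3})$ times an average of translates of $|w_M|$. Hence $\|z_\bK\|_\infty\lesssim\eps^3M^{5/3}K^{-2/3}$, and so $\|z_\bK\|_4\lesssim\eps^3M^{11/12}K^{-7/6}$. This is summable.

If $8M\le L$, the same pointwise bound and \eqref{H2} give $\|z_\bK,w_L\|_2\lesssim\eps^3K^{-2/3}M^{7/6}a_LL^{-3/2}$. If $8M>L$, we use $\|z_\bK\|_2\|w_L\|_\infty\lesssim\eps^3M^{1/6}K^{-5/3}L^{1/2}a_L$. Both bounds sum to $O(\eps^3a_LL^{-1})$.
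\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
For a tile $I=(\lambda,k)$ in the sum, write $g=g_I$, and let $Q$ be the least dyadic number $\ge\max\{1,\lambda(|k|+4)\}$. Then $g=\tilde P_Iw_{\le Q}$ has frequencies in $[-Q,Q]$, and $a_Q\approx a_N$. If $Q\ge128$, admissibility forces $|k|\ge60$, and therefore
\begin{equation}\label{geom}
\lambda\le Q/64,\qquad|\xi|\ge7Q/16\quad\text{on the support of the symbol of }\tilde P_I .
\end{equation}
It follows that, for every value of $Q$,
\begin{equation}\label{PiP}
\tilde P_I\Pi_\bK=0\quad\text{unless }M\ge64Q .
\end{equation}

We shall apply Lemma \ref{lem:multi}(a) as follows. Suppose that a cubic or quintic expression in $w$ has largest dyadic input $K^*\ge16Q$, and output frequency at most $K^*/16$. In its product with a translate of $\bar g$ we have $|\zeta|\le K^*/8$ and $\diam\xi\ge7K^*/16$. So this product is $K^*$-transversal.

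There are $O(N/\lambda)=O(\beta(\lambda,N))$ tiles in the sum. Thus any contribution of size $O(\eps^2a_Q^2)$ per tile is acceptable. As $a_Q\ge\eps$, this includes contributions of size $O(\eps^5a_Q)$.

\textbf{Step 1. The term $\cR-|v_I|^2v_I$.}
If $\tilde P_I\cR_\bK\ne0$, then $M\lesssim Q$. For $K\ge64Q$, Lemma \ref{lem:multi}(a) gives $\|\tilde P_I\cR_\bK,g\|_1\lesssim a_Qa_Ma_K^2K^{-3}$, which sums to $O(\eps^2a_Q^2)$.

By \eqref{PiP}, the terms with $K\le32Q$ add up to $\tilde P_I(|w_{\le32Q}|^2w_{\le32Q})$. Let $S_d=\varphi((D-\xi_I)/d)P_{\le32Q}$. Then $S_{64\lambda}w=v_I$ and $S_{128Q}w=w_{\le32Q}$. So it remains to estimate the sum over dyadic $64\lambda\le d\le64Q$ of
\[
\tilde P_I\bigl(|S_{2d}w|^2S_{2d}w-|S_dw|^2S_dw\bigr).
\]
The input frequencies satisfy $d\le\max_j|\xi_j-\xi_I|\le4d$. In the product with a translate of $\bar g$ we have $|\zeta|\le8\lambda\le d/8$ and $\diam\xi\ge15d/16$. Hence this product is $d$-transversal, and its largest frequency is $\approx\max(d,N)$. Apply Lemma \ref{lem:multi}(b) to the family indexed by $I$, with $m\lesssim\min(d,N)/\lambda$. The total is bounded by a constant times
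\[
\sum_{\lambda\le d\le N}\frac d\lambda B(d,N)+\frac N\lambda\sum_{N<d\lesssim\max(1,N)}B(d,d).
\]
Here $B(d,N)=(\lambda/d)^6B(\lambda,N)$, and $B(d,d)\lesssim(N/d)^3B(N,N)$ in the second sum. The total is therefore $\lesssim B(\lambda,N)\lesssim\delta a_N^2\beta(\lambda,N)$.

\textbf{Step 2. The term $G$.} We claim that
\begin{equation}\label{Gest}
\|PG,g\|_1\lesssim\eps^5a_Q\qquad\text{if }P=\tilde P_I,\text{ or if }P=P_L\text{ with }L\ge64Q .
\end{equation}
Write $w^{\rm lo}=w_{\le4Q}$ and $w^{\rm hi}=w-w^{\rm lo}$. By \eqref{H2} and Lemma \ref{lem:z},
\[
\|g,w_L\|_2\lesssim\eps a_QL^{-1/3}\quad(L\ge8Q),\qquad
\|z,g\|_2+\|z,w^{\rm lo}\|_2\lesssim\eps^3\min\{a_QQ^{-1/2},\eps Q^{1/6}\}.
\]
Every term of $G$ contains a factor $z$. We list the terms, leaving out the conjugation signs.

A term $zw_{L_1}w_{L_2}$ with $L_1\le L_2$ and $L_2\ge8Q$ contributes at most a constant times
\[
\|g,w_{L_2}\|_2\|z,w_{L_1}\|_2\lesssim\eps^5a_QL_2^{-1/3}L_1^{1/6},
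\]
which is summable. The terms $zzw^{\rm hi}$, $zzz$ and $zzw^{\rm lo}$ are controlled by
\[
\|g,w^{\rm hi}\|_2\|z\|_4^2+\|z,g\|_2\|z\|_4^2+\|z,g\|_2\|z,w^{\rm lo}\|_2\lesssim\eps^7a_Q .
\]

There remains $zw^{\rm lo}w^{\rm lo}$. For $M\ge16Q$, Lemma \ref{lem:multi}(a) gives $\|z_\bK,g\|_1\lesssim\eps^3a_QM^{1/6}K^{-11/3}$. These bounds sum to $O(\eps^3a_QQ^{-7/2})$, which suffices because $\|w^{\rm lo}\|_\infty^2\lesssim\eps^2Q^{10/3}$.

The rest of $z$ is $z^{\rm lo}=\sum_{M\le8Q}z_\bK$. It has frequency at most $Q/512$, and it vanishes unless $Q\ge2^{10}$. The product $z^{\rm lo}w^{\rm lo}w^{\rm lo}$ is annihilated by $P_L$ for $L\ge64Q$, so let $P=\tilde P_I$. Denote by $\xi_0,\xi',\xi'',\xi$ the frequencies of $z^{\rm lo},w^{\rm lo},w^{\rm lo},g$. By \eqref{geom}, we have $|\zeta|\le Q/8$ and $|\xi_0-\xi|\ge3Q/8$. Hence $|\xi'-\xi|+|\xi''-\xi|\ge Q/4$. After cutting $g$ and the two copies of $w^{\rm lo}$ into tiles of width $c_0Q$, we can apply Lemma \ref{lem:pairs}(b) to $g$ and one copy. We pair the other copy with $z^{\rm lo}$. The result is $O(a_Q^2Q^{-3/2}\cdot\eps^4Q^{1/6})$, and \eqref{Gest} follows.

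\textbf{Step 3. The term $E$.} We claim that
\begin{equation}\label{Eest}
X_\bK:=\|E_\bK(\cL w),g\|_1\lesssim\eps^5a_QK^{-1/6}\qquad(M\ge64Q).
\end{equation}
In view of \eqref{PiP}, this will finish the proof. For any function $f$,
\begin{equation}\label{Epoint}
\|E_\bK(f),g\|_1\lesssim\eps^2K^{-2/3}\max_j\|P_{K_j}f,g\|_1 .
\end{equation}
If $f$ occupies the lowest slot of \eqref{Zrep}, this follows from \eqref{bern} with $p=\infty$. Otherwise it follows from $M^{-1}K^{-3}\cdot M^{1/2}a_M\cdot K^{1/2}a_K\lesssim\eps^2K^{-2/3}$. In particular $X=\sum_{M\ge64Q}X_\bK$ is finite.

We now substitute \eqref{weq} for $\cL w$. Consider first $E_\bK(\cR_{\mathbf L})$ for a dyadic triple $\mathbf L$. If $\cR_{\mathbf L}$ occupies slot $j$, then $\min\mathbf L\lesssim K_j$. So the five dyadic inputs $A_1\ge\dots\ge A_5$ satisfy $A_1\gtrsim K$, $A_3\lesssim K$ and $A_5\lesssim M\le A_1$. Lemma \ref{lem:multi}(a) gives
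\begin{align*}
\|E_\bK(\cR),g\|_1&\lesssim M^{-1}K^{-3}\,a_Q\sum_{A_1,\dots,A_5}A_1^{-3}K\prod_ia_{A_i}\\
&\lesssim M^{-1}K^{-2}\,a_Q\cdot\eps^2K^{-2/3}\cdot a_K^2a_M\lesssim\eps^5a_QM^{1/6}K^{-1/3}.
\end{align*}
Next, $P_{K_j}E$ involves only triples whose minimum exceeds $K_j\ge64Q$. Thus $\|P_{K_j}E,g\|_1\lesssim X$. Together with \eqref{Gest} and \eqref{Epoint}, this yields
\[
X_\bK\lesssim\eps^5a_QK^{-1/6}+\eps^2K^{-2/3}X .
\]
We sum over $\bK$ and absorb the last term, which is possible for small $\delta$. This gives $X\lesssim\eps^5a_Q$, and then \eqref{Eest}.
\end{proof}

\section{Almost conservation of the localized mass}\label{sec:energy}

We write $\mathcal O_I$ for any function bounded pointwise by
\[
\int|v_I(t,x-y)|\,|v_I(t,x-y')|\,d\mathfrak m(y,y'),
\]
where $\mathfrak m$ is a fixed positive measure of mass $O(\delta)$.

\begin{prop}[Density-flux identity]\label{prop:df}
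Let $\kappa_N\lesssim\delta\lambda$. For each admissible tile $I$ of width $\lambda$ with $N_I\approx N$, there are $\rho_I,j_I\in C_tW^{1,1}_x$ and $R_I\in C_tL^1_x$ such that
\begin{gather}
\partial_t\rho_I+\partial_x(j_I-4\xi_I^3\rho_I)=R_I,\label{df}\\
\rho_I=|w_I|^2+\mathcal O_I,\qquad j_I=\lambda N_I^2\bigl(\cM_I(w_I,w_I)+\mathcal O_I\bigr),\label{dfform}
\end{gather}
where $\cM_I$ has size at most $C$. Summing over these tiles, we have
\begin{equation}\label{Rest}
\sum_I\|R_I\|_1\lesssim\delta\,a_N^2\,\beta(\lambda,N).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. The identity.}
Fix $I=(\lambda,k)$ and use the variables $\eta_j=\xi_j/\lambda-k$. For a symbol $b(\eta_1,\dots,\eta_{2n})$, let $\Lambda(b)$ be the function of $(t,x)$ obtained by applying the corresponding operator to $(v_I,\dots,v_I)$. It depends only on the values of $b$ on $[-128,128]^{2n}$. Write $\zeta=\zeta(\eta)$ and
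\[
\omega(\eta)=\frac{(k+\eta)^4-k^4-4k^3\eta}{(1+|k|)^2},\qquad\Omega=\sum_j(-1)^{j+1}\omega(\eta_j).
\]
The coefficients of the polynomial $\omega$ are bounded uniformly in $k$. Define a symbol in $2n+2$ variables by
\[
\cD b=\operatorname{Sym}\sum_{j=1}^{2n}(-1)^{j+1}b(\eta_1,\dots,\eta_{j-1},\,\eta_j-\eta_{j+1}+\eta_{j+2},\,\eta_{j+3},\dots,\eta_{2n+2}).
\]
Here $\operatorname{Sym}$ averages over permutations of the odd-indexed variables and of the even-indexed variables. We call a symbol \emph{symmetric} if it is invariant under these permutations.

At frequencies $|\eta|\le2$, the functions $w$, $g_I$ and $v_I$ agree, and $\partial_tv_I=i\partial_x^4v_I-i\mu|v_I|^2v_I-iF_I$. So if $b$ is supported in $[-2,2]^{2n}$, then
\[
(\partial_t-4\xi_I^3\partial_x)\Lambda(b)=i\lambda^2N_I^2\Lambda(\Omega b)-i\mu\Lambda(\cD b)+\Lambda'(b).
\]
Here $\Lambda'(b)$ is the sum of the $2n$ terms with symbol $b$ in which one entry is $-iF_I$ and the others are $g_I$. For any symbol $q$ we also have $\partial_x\Lambda(q)=i\lambda\Lambda(\zeta q)$. Let $h=\mu(\lambda N_I)^{-2}$ and set
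\[
\rho_I=\sum_{n=1}^3h^{n-1}\Lambda(b_{2n}),\qquad j_I=\lambda N_I^2\sum_{n=1}^4h^{n-1}\Lambda(q_{2n}),
\]
where $b_2=\chi(\eta_1)\chi(\eta_2)$ and $q_2=-\Omega b_2/\zeta$. Then \eqref{df} holds with
\begin{equation}\label{Rformula}
R_I=i\lambda^2N_I^2\sum_{n=2}^4h^{n-1}\Lambda(e_{2n}+\zeta q_{2n})+\sum_{n=1}^3h^{n-1}\Lambda'(b_{2n}),
\end{equation}
\[
e_4=\Omega b_4-\cD b_2,\qquad e_6=\Omega b_6-\cD b_4,\qquad e_8=-\cD b_6 .
\]
We shall choose the remaining $b_{2n}$ and $q_{2n}$ of size $O(1)$, uniformly in $k$. Since
\[
|h|\bigl(\|v_I\|_\infty^2+\|g_I\|_\infty^2\bigr)\lesssim\kappa_N/\lambda\lesssim\delta,
\]
this will give \eqref{dfform}. It also shows that the last sum in \eqref{Rformula} has $L^1$ norm $O(\|F_I,g_I\|_1)$, which is acceptable by Proposition \ref{prop:tri}.

\textbf{Step 2. The densities.}
On $\R^{2n}$ use the coordinates $(c,\theta,\zeta)$ given by
\[
\eta_j=c+\theta_j+(-1)^{j+1}\frac\zeta{2n},\qquad\sum_{j\text{ odd}}\theta_j=\sum_{j\text{ even}}\theta_j=0 .
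\]
Let $e_{2n}^0(c,\theta)$ be the restriction of $e_{2n}$ to $\zeta=0$. We choose $b_4$ and $b_6$ so that
\begin{equation}\label{vanish}
e_{2n}^0=O(|\theta|^{p_n}),\qquad(p_2,p_3,p_4)=(5,3,2).
\end{equation}

For $n=2$, $\zeta=0$ and smooth $f$, we have $\sum_j(-1)^{j+1}f(\eta_j)=(\theta_1^2-\theta_2^2)f^\sharp(c,\theta)$, where
\[
f^\sharp(c,\theta)=\frac14\int_{-1}^1\int_{-1}^1f''\Bigl(c+\frac{\sigma(\theta_1+\theta_2)+\sigma'(\theta_1-\theta_2)}2\Bigr)d\sigma\,d\sigma' .
\]
In particular $\omega^\sharp=(12(c+k)^2+|\theta|^2)/(1+|k|)^2$. On $\zeta=0$ we also have $\cD b_2=-\frac12\sum_j(-1)^{j+1}\chi^2(\eta_j)$. Put
\[
b_4=-\frac{(\chi^2)^\sharp(c,\theta)}{2\omega^\sharp(c,\theta)}\,\varphi(20|\theta|)\varphi(20\zeta).
\]
Then $e_4^0=0$ for $|\theta|\le\frac1{20}$. Since $(\chi^2)''$ is supported in $\frac13\le|\eta|\le\frac23$, on the support of $b_4$ we have
\begin{equation}\label{csupp}
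\tfrac15\le|c|\le\tfrac45 .
\end{equation}
As $k$ is an integer, \eqref{csupp} implies $\omega^\sharp\gtrsim1$ and $\omega''(c)\gtrsim1$. So $b_4$ is smooth uniformly in $k$, and it is supported in $[-2,2]^4$.

Suppose that $b$ is smooth, symmetric, and invariant under the exchange of the odd-indexed with the even-indexed variables. This is the case for $b_4$. Then $\cD b$ is symmetric and changes sign under the exchange. The symmetric polynomials in $\theta$ of degree at most two are spanned by $1$, $\sum_{j\text{ odd}}\theta_j^2$ and $\sum_{j\text{ even}}\theta_j^2$. Hence, on $\zeta=0$,
\begin{equation}\label{taylor}
\cD b=\gamma_b(c)\sum_j(-1)^{j+1}\theta_j^2+O(|\theta|^3)
\end{equation}
for a smooth function $\gamma_b$. The function $\Omega$ has the same expansion with $\frac12\omega''(c)$ in place of $\gamma_b(c)$. The function $\gamma_{b_4}$ is supported in the set \eqref{csupp}, so we may put
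\[
b_6=\frac{2\gamma_{b_4}(c)}{\omega''(c)}\,\varphi(20|\theta|)\varphi(20\zeta).
\]
This gives \eqref{vanish} for $n=3$. Applying \eqref{taylor} to $b_6$ gives it for $n=4$.

By \eqref{csupp}, both $b_4$ and $b_6$ vanish in a fixed neighborhood of $(-k,\dots,-k)$. It follows that, for $n=2,3,4$,
\begin{equation}\label{away}
|c+k|+|\theta|\gtrsim1\quad\text{on the support of }e_{2n}^0 .
\end{equation}

\textbf{Step 3. The fluxes.}
Multiply $e_{2n}$ by a smooth cutoff equal to $1$ on $[-128,128]^{2n}$. Then $e_{2n}=e_{2n}^0\varphi(\zeta)+\zeta\tilde e$, with $\tilde e$ smooth and compactly supported. Decompose $e_{2n}^0=\sum_\nu e^\nu$ smoothly, where $\nu\lesssim1$ is dyadic and $e^\nu$ is supported in $|\theta|\approx\nu$. By \eqref{vanish},
\[
|\partial_c^i\partial_\theta^\alpha e^\nu|\lesssim\nu^{p_n-|\alpha|}.
\]
Define
\[
r_{2n}^\nu=e^\nu\varphi\Bigl(\frac\zeta{c_0\nu}\Bigr),\qquad
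q_{2n}=-\tilde e-\sum_\nu e^\nu\,\frac{\varphi(\zeta)-\varphi(\zeta/(c_0\nu))}\zeta .
\]
Then $e_{2n}+\zeta q_{2n}=\sum_\nu r^\nu_{2n}$. A dyadic decomposition in $\zeta$ shows that the quotient in $q_{2n}$ has size $O(\nu^{-1})$. Since $p_n\ge2$, the symbol $q_{2n}$ has size $O(1)$.

\textbf{Step 4. The remainder.}
Let $d=\lambda\nu$. In the original frequencies $r_{2n}^\nu$ is $d$-transversal, and $\max_j|\xi_j|\approx N$ on its support by \eqref{away}. Split it by a partition of unity in $c$ on the scale $\nu$. Each piece has size $O(\nu^{p_n})$, and its frequencies lie in an interval of length $\approx d$. These intervals have bounded overlap, even when $I$ varies. By Lemma \ref{lem:multi}(b),
\begin{align*}
\sum_I\lambda^2N_I^2|h|^{n-1}\|\Lambda(r_{2n}^\nu)\|_1
&\lesssim\nu^{p_n}\Bigl(\frac{d\kappa_N}{\lambda^2}\Bigr)^{n-2}B(d,N)\min\Bigl\{1,\Bigl(\frac{\delta d}{\kappa_N}\Bigr)^7\Bigr\}\\
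&=a_N^2\beta(\lambda,N)\,\nu^{p_n+2n-9}\Bigl(\frac{\kappa_N}d\Bigr)^{n-1}\min\Bigl\{1,\Bigl(\frac{\delta d}{\kappa_N}\Bigr)^7\Bigr\}.
\end{align*}
For $n=2,3,4$ we have $p_n+2n-9\ge0$ and $1\le n-1<7$. So the sum over dyadic $d$ is $O(\delta^{n-1}a_N^2\beta(\lambda,N))$. This proves \eqref{Rest}.
\end{proof}

We can now improve the bootstrap hypotheses.

\begin{prop}[Energy and bilinear bounds]\label{prop:improve}
There is an absolute constant $C_0\ge2$ with the following property. Assume \eqref{standing} and $\|P_Nu_0\|_{L^2_x}\le a_N$ for all $N$. If $\delta$ is sufficiently small depending on $\Gamma$, then $\Gamma_w(T)\le C_0$.
\end{prop}

\begin{proof}
Let $A\ge2^9$ be a large absolute dyadic number, to be fixed below. For $N\ge1$, let $\mathcal T_N$ be the set of tiles of width $N/(8A)$ whose supports meet that of the symbol of $P_N$. These tiles are admissible, they have $N_I\approx N$, and their number is $O(A)$. Since $\kappa_N/N\lesssim\eps^2\le\delta$, Proposition \ref{prop:df} applies to them and gives $\|R_I\|_1\lesssim\delta a_N^2$.

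\textbf{Step 1. The bound \eqref{H1}.}
By \eqref{ZL1} and Bernstein's inequality,
\begin{equation}\label{initial}
\|w_N(0)\|_{L^2_x}\le a_N+CN^{1/2}\eps^3\le2a_N .
\end{equation}
Integrating \eqref{df} for $I\in\mathcal T_N$, we get $\|w_I(t)\|_{L^2_x}^2\le\|w_I(0)\|_{L^2_x}^2+O(\delta)a_N^2$. So \eqref{H1} holds with an absolute constant. In particular, whenever Proposition \ref{prop:df} applies,
\[
\|\rho_I(t)\|_{L^1_x}\le2\|v_I(t)\|_{L^2_x}^2\le Ca_{N_I}^2 .
\]

\textbf{Step 2. The interaction Morawetz inequality.}
Let $I,J$ be tiles to which Proposition \ref{prop:df} applies, with $|\xi_I-\xi_J|\ge A\max(\lambda_I,\lambda_J)$. Put $V=|\xi_I^3-\xi_J^3|$. Since $V\ge\frac34|\xi_I-\xi_J|\max(\xi_I^2,\xi_J^2)$, we have $\lambda_IN_I^2+\lambda_JN_J^2\le11V/A$. Let the superscript $y$ denote translation by $y$. By \eqref{df},
\begin{align*}
\frac d{dt}\iint_{x<x'}\rho_I(x)\rho_J^y(x')
={}&4(\xi_I^3-\xi_J^3)\int\rho_I\rho_J^y+\int\bigl(\rho_Ij_J^y-j_I\rho_J^y\bigr)\\
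&+\iint_{x<x'}\bigl(R_I(x)\rho_J^y(x')+\rho_I(x)R_J^y(x')\bigr).
\end{align*}
Integrate over $[0,T]$, and insert \eqref{dfform} in the first two integrals on the right. The terms containing $\mathcal O_I$ or $\mathcal O_J$ are $O(\delta)V\|v_I,v_J\|_2^2$. The other terms of the second integral are at most $CA^{-1}V\|w_I,w_J\|_2^2$, with $C$ independent of $A$. We take the supremum over $y$, and fix $A$ so large that these last terms can be absorbed. This gives
\begin{equation}\label{mor}
\begin{split}
V\|w_I,w_J\|_2^2\le{}&Ca_{N_J}^2\bigl(\|v_I(0)\|_{L^2_x}^2+\|v_I(T)\|_{L^2_x}^2+\|R_I\|_1\bigr)\\
&+Ca_{N_I}^2\|R_J\|_1+O(\delta)V\|v_I,v_J\|_2^2 .
\end{split}
\end{equation}

\textbf{Step 3. The bound \eqref{H2}.}
Let $K\ge8N$, $I\in\mathcal T_N$ and $J\in\mathcal T_K$. The frequency supports of $v_I$ and $v_J$ are at distance at least $K/8$. Hence \eqref{mor} applies with $V\approx K^3$, and Lemma \ref{lem:pairs}(b) bounds its last term. We obtain $K^3\|w_I,w_J\|_2^2\le(C+O(\delta))a_N^2a_K^2$. Summing over $I$ and $J$ gives \eqref{H2} with an absolute constant.

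\textbf{Step 4. The bound \eqref{H3}.}
Suppose first that $\kappa_N>\delta\lambda$. By Step 1 and Bernstein's inequality, the left side of \eqref{H3} is at most $CT\lambda a_N^4$. By \eqref{time}, this is at most $CB(\lambda,N)$.

Now suppose that $\kappa_N\le\delta\lambda$. Cut the two factors of each pair in \eqref{H3} into tiles $I',J'$ of width $\lambda/A$. These are admissible, since we omitted $k_Ik_J=0$ when $\lambda>1$. They satisfy $A\le|k_{I'}-k_{J'}|\le CA$ and $N_{I'}\approx N_{J'}\approx N$. Thus \eqref{mor} applies with $V\approx\lambda N^2$, and each tile occurs in a bounded number of pairs. We have $\sum_{I'}\|v_{I'}(t)\|_{L^2_x}^2\le Ca_N^2$ by Step 1. Since $A-258\ge16$, Lemma \ref{lem:pairs}(a) gives $\sum\|v_{I'},v_{J'}\|_2^2\lesssim B(\lambda,N)$. Using also \eqref{Rest}, we find that the left side of \eqref{H3} is at most
\[
\frac{Ca_N^4}{\lambda N^2}+O(\delta)B(\lambda,N)\le CB(\lambda,N).\qedhere
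\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\Gamma=2C_0$, and fix a corresponding sufficiently small $\delta$. Both are now absolute constants.

\begin{prop}\label{prop:small}
Let $\eps\le\delta$ and $T\le\delta^7\eps^{-14}$. Let $(a_N)$ be an $\eps$-envelope, and let $u$ be a smooth solution with $\|P_Nu_0\|_{L^2_x}\le a_N$ for all $N$. Then $w$ is defined on $[0,T]$, we have $\Gamma_w(T)\le C_0$, and
\begin{equation}\label{uenv}
\sup_{|t|\le T}\|u_N(t)\|_{L^2_x}\le Ca_N\qquad(N\ge1).
\end{equation}
\end{prop}

\begin{proof}
Consider the set of $T'\in[0,T]$ such that $\|u(t)\|_{H^{-7/6}}\le\eps_1$ on $[0,T']$ and $\Gamma_w(T')\le2C_0$. It is a closed interval, and it contains $0$ by \eqref{initial}. If $T'$ belongs to it, then $\Gamma_w(T')\le C_0$ by Proposition \ref{prop:improve}. By \eqref{ZL1},
\[
\|u_N(t)\|_{L^2_x}\le C_0a_N+CN^{1/2}\eps^3\le Ca_N\qquad(0\le t\le T').
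\]
In particular $\|u(t)\|_{H^{-7/6}}\le C\eps\le\eps_1/2$. By continuity the set is also open in $[0,T]$, so it equals $[0,T]$. For negative times, apply this to the solution $\overline{u(-t,x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $u_0\ne0$. Let $\tilde u$ be the rescaling \eqref{scaling} of $u$, with $N_0\ge1$ dyadic. For $s<0$,
\[
N_0^{-3/2}\|u(t)\|_{H^s}\le\|\tilde u(N_0^4t)\|_{H^s}\le N_0^{-3/2-s}\|u(t)\|_{H^s}.
\]
In particular $\eps:=\|\tilde u(0)\|_{H^{-7/6}}\le N_0^{-1/3}r_0$. Choose $N_0\approx1+r_0^3+T^{3/2}r_0^{21}$ with a sufficiently large constant. Then $\eps\le\delta$ and $N_0^4T\le\delta^7\eps^{-14}$. Apply Proposition \ref{prop:small} to $\tilde u$, with the envelope \eqref{envelope} of $\tilde u(0)$. It gives $\|\tilde u(t)\|_{H^s}\le C_s\|\tilde u(0)\|_{H^s}$ for $|t|\le N_0^4T$. Scaling back costs the factor $N_0^{|s|}$, which proves \eqref{main}.
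\end{proof}

To pass to the limit in the nonlinearity we need one more estimate.

\begin{lemma}\label{lem:tail}
There is an absolute $m\ge6$ with the following property. In the setting of Proposition \ref{prop:small}, there is a summable family $(\gamma_\bK)$, depending only on $T$ and the envelope, such that
\[
\sup_{|t|\le T}\Bigl\|\int_0^tu_{K_1}\overline{u_{K_2}}u_{K_3}\,dt'\Bigr\|_{H^{-m}}\le\gamma_\bK .
\]
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $t\ge0$. We begin with a local smoothing estimate. For $L\ge2$ and $I\in\mathcal T_L$, integrate \eqref{df} over $[0,T]\times(x,\infty)$. Absorbing the quadratic part of $j_I$ as in the proof of \eqref{mor}, we get
\[
L^3\|w_I\|_{L^\infty_xL^2_t}^2\lesssim a_L^2+\delta L^3\|v_I\|_{L^\infty_xL^2_t}^2 .
\]
Also $\|w_1\|_{L^\infty_xL^2_t}^2\lesssim Ta_1^2$. So the finite number $Y=\sup_LL^3a_L^{-2}\|w_L\|^2_{L^\infty_xL^2_t}$ satisfies $Y\lesssim1+T+\delta Y$, and hence $Y\lesssim1+T$. From here on, implicit constants may depend on $T$ and the envelope.

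Let $g=g(x)$ have $\|g\|_{L^2_x}=1$ and frequencies in $[-Q,Q]$, where $Q\ge1$ is dyadic. Then
\[
\|g\|_\infty+\|z,g\|_2\lesssim Q^{1/2},\qquad\|g,w_L\|_2\lesssim a_LL^{-3/2}\le Q^{3/2}a_L\max(Q,L)^{-3/2}.
\]
Therefore the proof of Lemma \ref{lem:multi}(a) applies with $g$ as one factor, if we assign to $g$ the frequency $Q$ and the amplitude $Q^{3/2}$. The proofs of \eqref{Gest} for $P=P_L$ and of \eqref{Eest} use no other property of $g$, and the constant in \eqref{Epoint} depends on neither $g$ nor $T$. So \eqref{Eest} holds for this $g$, with right side $Q^CK^{-1/6}$.

Let $\gamma'_\bK=M^{-1/2}K^{-3}a_Ma_K^2$ if $Z_\bK\ne0$, and $\gamma'_\bK=0$ otherwise. This family is summable, as in \eqref{ZL1}. By duality it suffices to prove
\[
\Bigl|\int_0^t\!\!\int u_{K_1}\overline{u_{K_2}}u_{K_3}\,\bar g\,dx\,dt'\Bigr|\lesssim Q^C\bigl(K^{-1/6}+\gamma_\bK'\bigr).
\]
For $K<64Q$ this follows from Bernstein's inequality. For $K\ge64Q$ the integral vanishes unless the two largest $K_j$ are comparable. Expand $u=w+z$.

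Consider the term with three factors $w$. If $M<2^{13}Q$, we insert $P_{\le Q}$ on the cubic product, and Lemma \ref{lem:multi}(a) gives $O(Q^CK^{-2/3})$. If $M\ge2^{13}Q$, we may replace the product by $\mathcal N_\bK$ and use \eqref{zeq}. The term $\cL z_\bK$ contributes $O(Q^C\gamma'_\bK)$, by integration by parts and \eqref{ZK}. The term $E_\bK(\cL w)$ is bounded by \eqref{Eest}.

For the terms containing $z$ we use Lemma \ref{lem:z}. If one of the two highest factors comes from $w$, its product with $g$ is $O(K^{-1/3})$ in $L^2_{t,x}$, and the product of the other two factors is $O(K^{1/6})$ in $L^2_{t,x}$. If both come from $z$, each is $O(K^{-3/2})$ in $L^2_{t,x}$, and the third factor is $O(K^{5/3})$ in $L^\infty_{t,x}$. Both cases give $O(Q^CK^{-1/6})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
We may assume $u_0\neq0$. Let $u^{(n)}$ be the smooth solution with datum $P_{\le2^n}u_0$, and fix $T$. After a dyadic rescaling, which does not affect the meaning of the equation, Proposition \ref{prop:small} and Lemma \ref{lem:tail} apply to all the $u^{(n)}$ with the single envelope \eqref{envelope} of $u_0$. Each $u^{(n)}$ satisfies
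\begin{equation}\label{integral}
u(t)=u(0)+i\int_0^t\partial_x^4u\,dt'-i\mu\sum_\bK\int_0^tu_{K_1}\overline{u_{K_2}}u_{K_3}\,dt' .
\end{equation}
Each term on the right is Lipschitz in $t$ with values in $H^{-m}$, uniformly in $n$, and the series converges uniformly in $t$ and $n$. Hence the $u^{(n)}$ are equicontinuous in $H^{-m}$ on $[-T,T]$. Since $(N^sa_N)\in\ell^2$, the bound \eqref{uenv} shows that they are bounded and equicontinuous in $H^s$.

By the Arzel\`a--Ascoli theorem and a diagonal argument in $T$, a subsequence converges weakly in $H^s$ at every time. By weak lower semicontinuity, the limit $u$ lies in $C(\R;H^s)$ and satisfies \eqref{main}. Each $P_Nu^{(n)}$ converges to $P_Nu$ pointwise and boundedly on $[-T,T]\times\R$. So we can pass to the limit in each term of \eqref{integral}, and then in the sum by Lemma \ref{lem:tail}. Thus $u$ satisfies \eqref{integral} with $u(0)=u_0$, and the series converges in $H^{-m}$ uniformly on $[-T,T]$. Its partial sum over $K\le N$ equals $\int_0^t|u_{\le N}|^2u_{\le N}\,dt'$. Differentiating in $t$ completes the proof.
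\end{proof}

\end{document}
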